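\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Trace-class perturbations of subnormal operators]
{A short proof that trace-class perturbations of subnormal operators
have invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guo, Jiang, Wang and Zhu recently showed that the sum of a subnormal
operator and a trace-class operator has a nontrivial invariant subspace.
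We give a short proof that uses neither analytic capacity nor the Scott
Brown technique. Its only input from harmonic analysis is the classical
weak-type bound for the Cauchy integral on a Lipschitz graph. The proof
also yields a hyperinvariant half-space for every trace-class perturbation
of a normal operator whose essential spectrum has at least two points.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $H$ is a complex Hilbert space, separable and of infinite
dimension. We call $T\in\mathcal B(H)$ \emph{intransitive} when it leaves
invariant a closed subspace other than $\{0\}$ and $H$. The following
question goes back to Halmos~\cite{Halmos}.

\begin{Problem}\label{prob}
Must a rank-one perturbation of a normal operator be intransitive?
\end{Problem}

Pearcy~\cite{Pearcy} singled out diagonal operators whose eigenvalues are
dense in the unit disk $\mathbb D$. Partial answers can be found in
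\cite{FHJZ,FJKP,GG,PY}. In November 2026, Guo, Jiang, Wang and
Zhu~\cite{GJWZ} settled Problem~\ref{prob} by proving the next theorem,
which also contains Brown's theorem on subnormal operators~\cite{Brown}.
Here $S_1$ and $S_2$ are the trace class and the Hilbert--Schmidt class,
with norms $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{theorem}\label{main}
If $S\in\mathcal B(H)$ is subnormal and $K\in S_1(H)$, then $S+K$ is
intransitive.
\end{theorem}

The proof in \cite{GJWZ} relies on Tolsa's theory of analytic
capacity~\cite{Tolsa}, on principal values of vector-valued Cauchy
integrals, on a point evaluation estimate of Aleman, Richter and
Sundberg~\cite{ARS}, and on a vector-valued Davie--{\O}ksendal lemma.
For nonnormal $S$ it also needs the Scott Brown technique, through a
theorem of Eschmeier and Prunaru~\cite{EP}. The later extension by Ji,
Jiang and Wang~\cite{JJW} builds on that proof.

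We prove Theorem~\ref{main} without any of these tools. Beyond standard
analysis we quote two classical results: the weak-type bound for the
Cauchy integral on a Lipschitz graph (Theorem~\ref{cmm}), and the theorem
of Aronszajn and Smith~\cite{AS} that compact operators on $H$ are
intransitive.

The argument also strengthens the second main theorem of \cite{GJWZ}.
A \emph{hyperinvariant half-space} for $T$ is a closed subspace, of
infinite dimension and codimension, that is invariant under every
operator commuting with $T$.

\begin{theorem}\label{half}
Let $N\in\mathcal B(H)$ be normal and $K\in S_1(H)$. If the essential
spectrum $\sigma_{\mathrm e}(N)$ has at least two points, then $N+K$ has
a hyperinvariant half-space.
\end{theorem}

In \cite{GJWZ} this conclusion is reached when $\sigma(N)$ has Hausdorff
dimension greater than $1$ or, more generally, positive analytic capacity.
Either condition makes $\sigma(N)$ uncountable. Since
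$\sigma(N)\setminus\sigma_{\mathrm e}(N)$ is countable,
Theorem~\ref{half} covers both.

Everything rests on one estimate, Lemma~\ref{key}: roughly, perturbations
of a normal operator that are small in trace norm cannot produce a long
curve of eigenvalues. If $S+K$ had no invariant subspace, polynomial
approximation would cancel almost all of $K$, and the maximum principle
would then produce such a curve.

Three ideas are taken from \cite{GJWZ}: passing from a factorization
$K=AB$ to the measure $BE(\cdot)A$, where $E$ is a spectral measure;
reducing vector measures to scalar ones by Gaussian averaging; and playing
local spectral subspaces of $T$ against those of $T^*$, for which see also
\cite{GG}. Proposition~\ref{curve} could be deduced from \cite{Tolsa}, or
from Jones's construction of measures of bounded curvature on continua
(see \cite{Pajot}). We prove it directly by induction on the number of
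atoms, extracting Lipschitz graphs by the rising sun argument as in
David~\cite{David}. For $K=0$, Proposition~\ref{bpe} is Thomson's theorem
on the existence of bounded point evaluations~\cite{Thomson}. The choice
of the base point in its proof, and the use of the maximum principle,
follow Thomson and Brennan~\cite{Brennan}.

Section~\ref{sec:cauchy} bounds Cauchy transforms of finitely supported
measures along curves. Section~\ref{sec:eig} turns this bound into the
eigenvalue estimate. Section~\ref{sec:local} applies the estimate, first
for normal and then for nonnormal $S$. The two theorems are deduced in
Section~\ref{sec:proofs}.

\section{Cauchy transforms on curves}\label{sec:cauchy}

Let $D(x,r)$ and $\overline D(x,r)$ be the open and closed disks with
center $x$ and radius $r$. In this section
$\mu=\sum_j c_j\delta_{w_j}$ is a finite sum, with distinct $w_j\in\C$ and
with coefficients $c_j$ in a Hilbert space $V$. Put
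$|\mu|=\sum_j\|c_j\|\delta_{w_j}$, $\|\mu\|=\sum_j\|c_j\|$, and
\begin{gather*}
 \cC\mu(z)=\sum_j\frac{c_j}{z-w_j},\qquad
 \cC_*\mu(z)=\sup_{r>0}\Bigl\|\sum_{|z-w_j|>r}\frac{c_j}{z-w_j}\Bigr\|,\\
 M\mu(z)=\sup_{r>0}\frac{|\mu|(\overline D(z,r))}{r}.
\end{gather*}
The following is the weak-type form of the theorem of Coifman, McIntosh
and Meyer~\cite{CMM}. For measures not necessarily carried by the graph,
see Mattila and Melnikov~\cite{MM} or \cite[Chapters~2 and~3]{TolsaBook}.

\begin{theorem}\label{cmm}
For each $L$ there is a constant $c_L$ such that, for every $L$-Lipschitz
function $\varphi\colon\mathbb R\to\mathbb R$, every complex-valued $\mu$
and every $s>0$,
\[
 \bigl|\{t\in\mathbb R:\cC_*\mu(t+i\varphi(t))>s\}\bigr|\le c_L\|\mu\|/s .
\]
\end{theorem}

The same inequality holds for $M\mu$, with any $V$. Indeed,
$M\mu(t+i\varphi(t))$ is at most twice the Hardy--Littlewood maximal
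function, at $t$, of the projection of $|\mu|$ to the real axis.

We first treat paths of bounded length.

\begin{lemma}\label{short}
There is an absolute constant $C_1$ with the following property. If
$\|\mu\|=1$, then every polygonal path of length at most $30$, with
endpoints at distance $1$, contains a point $y$ with
$\cC_*\mu(y)+M\mu(y)\le C_1$.
\end{lemma}

\begin{proof}
After a rigid motion the path runs from $0$ to $1$. Parametrize it by arc
length as $u(s)+iv(s)$, $0\le s\le\ell\le30$. Let $q(s)=u(s)-s/60$, and
let $J$ be the compact set of those $s$ for which $q(s)=\max_{[0,s]}q$.
Since $q(0)=0$ and $q(\ell)\ge\frac12$, we have
$q(J)\supset[0,\frac12]$. For $s<s'$ in $J$,
\[
 u(s')-u(s)=q(s')-q(s)+\frac{s'-s}{60}
 \ge|q(s')-q(s)|+\frac{|v(s')-v(s)|}{60}.
\]
So on $F=u(J)$ the function $q\circ u^{-1}$ is $1$-Lipschitz, which gives
$|F|\ge\frac12$. Also $v\circ u^{-1}$ extends from $F$ to a $60$-Lipschitz
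function $\varphi$ on $\mathbb R$. The points $t+i\varphi(t)$, $t\in F$,
lie on the path. Write $[f]$ for the mean of $f(t+i\varphi(t))$ over
$t\in F$. Integrating the weak-type bounds gives, with an absolute
constant $C$,
\[
 [(M\mu)^{1/2}]\le C,\qquad
 [(\cC_*\nu)^{1/2}]\le C\|\nu\|^{1/2}\quad\text{for complex-valued }\nu .
\]

Let $\xi$ be a standard complex Gaussian vector in the span of the $c_j$.
For $c$ in that span, $\mathbb E|\ip c\xi|\le\|c\|$ and
$\mathbb E|\ip c\xi|^{1/2}=\kappa\|c\|^{1/2}$, with $\kappa>0$ absolute.
Put $\nu=\sum_j\ip{c_j}\xi\delta_{w_j}$. Applying the last identity to
each truncated sum gives
$\kappa(\cC_*\mu)^{1/2}\le\mathbb E(\cC_*\nu)^{1/2}$ pointwise. Hence
\[
 \kappa[(\cC_*\mu)^{1/2}]\le C\,\mathbb E\|\nu\|^{1/2}
 \le C(\mathbb E\|\nu\|)^{1/2}\le C .
\]
Choose $y$ where $(\cC_*\mu)^{1/2}+(M\mu)^{1/2}$ does not exceed its mean.
\end{proof}

The restriction on the length can be removed.

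\begin{proposition}\label{curve}
Put $C_0=36C_1$. For every path $\Gamma$ disjoint from $\supp\mu$,
\[
 \diam\Gamma\cdot\min_{z\in\Gamma}\|\cC\mu(z)\|\le C_0\|\mu\| .
\]
\end{proposition}

\begin{proof}
We use induction on the number of atoms of $\mu$. The cases $\mu=0$ and
$\diam\Gamma=0$ are trivial, so by scaling we may assume
$\diam\Gamma=\|\mu\|=1$.

For $x\in\Gamma$ let $r(x)$ be the largest $r\in(0,1]$ such that
$|\mu|(D(x,r))\le r/4$. It exists because $x\notin\supp\mu$. By maximality,
\begin{equation}\label{stop}
 |\mu|(\overline D(x,r(x)))\ge r(x)/4\qquad\text{if }r(x)<1 .
\end{equation}
Cover $\Gamma$ by finitely many disks $D(x,r(x))$. Vitali's covering lemma
selects among them disks $D(x_k,r_k)$ with disjoint closures such that the
disks $D(x_k,3r_k)$ cover $\Gamma$. At most one $r_k$ equals $1$, since
$\diam\Gamma=1$. Thus \eqref{stop} gives $\sum_kr_k\le1+4\|\mu\|=5$.

Take two points of $\Gamma$ at distance $1$. As $\Gamma$ is connected,
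they are linked by a chain of distinct disks $D(x_k,3r_k)$ in which
consecutive disks meet. The polygonal path joining the two points through
the successive centers lies in the union of these disks, and its length is
at most $6\sum_kr_k\le30$. By Lemma~\ref{short} there are $x\in\Gamma$,
$r=r(x)$ and $y\in D(x,3r)$ with $\cC_*\mu(y)+M\mu(y)\le C_1$.

Let $\mu'$ be the restriction of $\mu$ to $D(x,r)$. Then
$\|\mu'\|\le r/4<1$, so $\mu'$ has fewer atoms than $\mu$. Following
$\Gamma$ from $x$ until it reaches the circle $|z-x|=r/2$, we get a path
in $\overline D(x,r/2)$ of diameter at least $r/2$. By induction it
contains a point $z$ with
\[
 \|\cC\mu'(z)\|\le C_0\,\frac{r/4}{r/2}=\frac{C_0}2 .
\]

It remains to bound $\cC(\mu-\mu')(z)$. Note that $z\in D(x,r)\subset
D(y,4r)$. The atoms of $\mu-\mu'$ in $\overline D(y,8r)$ are at distance
at least $r/2$ from $z$, so they contribute at most $16M\mu(y)$. Outside
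$\overline D(y,8r)$ we have $\mu-\mu'=\mu$ and
$|(z-w)^{-1}-(y-w)^{-1}|\le8r|y-w|^{-2}$. The atoms there contribute at
most
\[
 \cC_*\mu(y)+8r\int_{8r}^\infty\frac{2|\mu|(\overline D(y,t))}{t^3}\,dt
 \le\cC_*\mu(y)+2M\mu(y).
\]
Altogether $\|\cC\mu(z)\|\le C_0/2+18C_1=C_0$.
\end{proof}

\section{Sets of eigenvalues and a polynomial bound}\label{sec:eig}

We now translate Proposition~\ref{curve} into operator terms. The Hilbert
spaces in the next lemma are arbitrary.

\begin{lemma}\label{key}
Let $N$ be a bounded normal operator on $\mathcal K$, and let
$A\colon\mathcal E\to\mathcal K$ and $B\colon\mathcal K\to\mathcal F$ be
Hilbert--Schmidt. Let $\cM\subset\mathcal K$ be a finite-dimensional
subspace and $\Omega\subset\C$ a connected open set. Suppose that for each
$z\in\Omega$ there are $g\in\cM\setminus\{0\}$ and $v\in\mathcal E$ with
\begin{equation}\label{eig}
 (z-N)g=Av,\qquad\|v\|\le\|Bg\| .
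\end{equation}
Then $\diam\Omega\le C_0\|A\|_2\|B\|_2$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By the spectral theorem there is a normal $N'$ with finite
spectrum such that $\|(N-N')|_{\cM}\|_2\le\eta^2$. Let $P_{\cM}$ be the
orthogonal projection onto $\cM$, and define
\[
 A'(v,u)=Av+\eta^{-1}(N-N')u\quad(v\in\mathcal E,\ u\in\cM),\qquad
 B'h=(Bh,\eta P_{\cM}h).
\]
Then \eqref{eig} holds for $N',A',B'$ with $(v,\eta g)$ in place of $v$,
and $B'g\ne0$. Moreover $\|A'\|_2\to\|A\|_2$ and $\|B'\|_2\to\|B\|_2$ as
$\eta\to0$. So we may assume that $Bg\ne0$ in \eqref{eig} and that
$N=\sum_jw_jE_j$, a finite sum with spectral projections $E_j$.

The measure $\mu=\sum_jBE_jA\,\delta_{w_j}$ takes values in the Hilbert
space $S_2(\mathcal E,\mathcal F)$. By the Cauchy--Schwarz inequality,
\[
 \|\mu\|\le\sum_j\|BE_j\|_2\|E_jA\|_2\le\|A\|_2\|B\|_2 .
\]
For $z\in\Omega\setminus\sigma(N)$, \eqref{eig} gives
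$Bg=B(z-N)^{-1}Av=\cC\mu(z)v$, whence $\|\cC\mu(z)\|_2\ge1$. The set
$\Omega\setminus\sigma(N)$ is path connected and has the same diameter as
$\Omega$. Now apply Proposition~\ref{curve} to the paths in this set.
\end{proof}

Our sets $\Omega$ all arise in the same way. Given a polynomial $p$ with
$|p(0)|>1$, let $\Omega_p$ be the component of
$\{z\in\mathbb D:|p(z)|>1\}$ containing $0$. By the maximum principle its
closure meets the unit circle, so
\begin{equation}\label{max}
 \diam\Omega_p\ge1 .
\end{equation}

For a polynomial $f(z)=\sum_kf_kz^k$ with coefficients in $\C$, $H$ or
$S_1(H)$, put $\|f\|_W=\sum_k\|f_k\|$, using the trace norm in the last
case. We write $(x\otimes e)h=\ip hex$, and we fix $\delta=1/(4C_0)$.

\begin{lemma}\label{beta}
Let $N\in\mathcal B(H)$ be normal, and let $R$ be an $S_1(H)$-valued
polynomial with $\|R\|_W\le\delta$. Then every $H$-valued polynomial $g$
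satisfies
\[
 \delta\|g(0)\|\le\|(z-N-R(z))g(z)\|_W .
\]
\end{lemma}

\begin{proof}
Let $h=(z-N-R)g$, and suppose that $\delta\|g(0)\|>\|h\|_W$. Then there is
$e\in H$ with $\ip{g(0)}e>1$ and $\|e\|\,\|h\|_W\le\delta$. Put
$p(z)=\ip{g(z)}e$. For $z\in\Omega_p$ we have $g(z)\ne0$ and
\[
 (z-N)g(z)=\sum_kz^kR_k\,g(z)+\sum_k\frac{z^k}{p(z)}(h_k\otimes e)\,g(z).
\]
The right side is a finite sum $\sum_j\zeta_j(z)K_j\,g(z)$, where
$|\zeta_j(z)|\le1$, the $K_j$ do not depend on $z$, and
$\sum_j\|K_j\|_1\le2\delta$. Factor $K_j=A_jB_j$ with
$\|A_j\|_2^2=\|B_j\|_2^2=\|K_j\|_1$. Let $A$ be the row of the $A_j$ and
$B$ the column of the $B_j$. Then \eqref{eig} holds with
$v=(\zeta_j(z)B_jg(z))_j$, and $g(z)$ lies in the span of the coefficients
of $g$. Lemma~\ref{key} gives $\diam\Omega_p\le2C_0\delta=\frac12$,
contrary to \eqref{max}.
\end{proof}

\section{Localization and point evaluations}\label{sec:local}

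For $T\in\mathcal B(H)$, $\lambda\in\C$ and $r>0$, let
\[
 X_T(\lambda,r)=
 \Bigl\{x\in H:\sup_{n\ge0}r^{-n}\|(T-\lambda)^nx\|<\infty\Bigr\}.
\]
This linear subspace is invariant under every operator that commutes
with~$T$.

\begin{proposition}\label{local}
Let $T=N+K$, with $N$ normal and $K\in S_1(H)$. If $T-\lambda$ is not
bounded below, then $X_T(\lambda,r)\ne\{0\}$ for every $r>0$.
\end{proposition}

\begin{proof}
The class of operators under consideration is preserved by translations,
dilations and adjoints. It therefore suffices to show that if
$X_{T^*}(0,1)=\{0\}$, then $T$ is onto, for then $T^*$ is bounded below.

Let $\mathcal P$ be the space of $H$-valued polynomials with the norm
$\|\cdot\|_W$. Each bounded functional on $\mathcal P$ has the form
$f\mapsto\sum_k\ip{f_k}{y_k}$, with $(y_k)$ a bounded sequence in $H$. If
it annihilates $(z-T)\mathcal P$, then $y_{k+1}=T^*y_k$ for all $k$. In
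that case $y_0\in X_{T^*}(0,1)$, and the functional is zero. Hence
$(z-T)\mathcal P$ is dense in $\mathcal P$.

Approximate $K$ in trace norm by a finite sum $\sum_jx_j\otimes e_j$, and
each constant polynomial $x_j$ by some $(z-T)\phi_j$ with
$\phi_j\in\mathcal P$. This gives $F(z)=\sum_j\phi_j(z)\otimes e_j$ such
that $R=K-(z-T)F$ satisfies $\|R\|_W<\delta$. After multiplying $F$ by a
scalar close to $1$, we may also assume that $I+F(0)$ is invertible. We have
\begin{equation}\label{factor}
 (z-T)(I+F(z))=z-N-R(z).
\end{equation}
There is a finite-dimensional subspace that contains the range of every
$F(z)$ and on whose orthogonal complement every $F(z)$ vanishes. So
$d(z)=\det(I+F(z))$ is a polynomial with $d(0)\ne0$. By Cramer's rule
there is an operator-valued polynomial $G$ with $(I+F)G=dI$.

Let $f\in\mathcal P$ and $g=Gf$. Then $(I+F)g=df$, so \eqref{factor} gives
$(z-N-R)g=d\cdot(z-T)f$. By Lemma~\ref{beta},
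\begin{equation}\label{apriori}
 \|f(0)\|\le\frac{\|I+F(0)\|}{|d(0)|}\,\|g(0)\|
 \le\frac{\|I+F(0)\|\,\|d\|_W}{\delta\,|d(0)|}\,\|(z-T)f\|_W .
\end{equation}
Given $y\in H$, choose $f^{(n)}\in\mathcal P$ with $(z-T)f^{(n)}\to y$. By
\eqref{apriori}, the vectors $f^{(n)}(0)$ form a Cauchy sequence. Their
limit $u$ satisfies $-Tu=y$.
\end{proof}

For nonnormal $S$, Lemma~\ref{key} leads directly to an eigenvector of the
adjoint.

\begin{proposition}\label{bpe}
Let $T=S+K$, where $S$ is subnormal but not normal and $K\in S_1(H)$. If
$T$ has a cyclic vector, then $T^*$ has an eigenvalue.
\end{proposition}

\begin{proof}
Let $e$ be a cyclic vector and $\cD=\{q(T)e:q\in\C[z]\}$. Let $N$ be a
normal extension of $S$ to $\widetilde H\supset H$, with spectral
measure~$E$.

\smallskip\noindent\textbf{Step 1: the choice of a point.}
Since $S$ is not normal, $N^*H\not\subset H$. As $\cD$ is dense, there are
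$x\in\cD$ and $y\in\widetilde H\ominus H$ with $\ip{N^*x}y\ne0$. The measure
$\nu=\ip{E(\cdot)x}y$ is therefore nonzero, and its Cauchy transform
$\psi(a)=\int(a-w)^{-1}d\nu(w)$ is nonzero on a set of positive area,
because $\bar\partial\psi=\pi\nu$. Put
$\rho=\|E(\cdot)x\|^2+\|E(\cdot)y\|^2$, so that $|\nu|\le\rho$. By
Fubini's theorem, $\int|a-w|^{-1}d\rho(w)<\infty$ for almost every $a$.
Fix such an $a$ with $\psi(a)\ne0$, and scale $y$ so that $|\psi(a)|=2$.
We will show that $\bar a$ is an eigenvalue of $T^*$.

For $r>0$ and $z\in D(a,r)$, put
\[
 P=E(\overline D(a,2r)),\qquad Y(z)=\int_{|w-a|>2r}\frac{dE(w)}{z-w}.
\]
Then $\|Px\|\,\|Py\|\le\rho(\overline D(a,2r))$ and
\[
 |\ip{Y(z)x}y-\psi(a)|\le
 \int\min\Bigl\{1,\frac{2r}{|a-w|}\Bigr\}\frac{d\rho(w)}{|a-w|}.
\]
By dominated convergence the last integral tends to $0$ with $r$, and so
$\rho(\overline D(a,2r))=o(r)$. Fix a small $r$, and replace $N,S,K,y$ by
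$(N-a)/r$, $(S-a)/r$, $K/r$, $y/r$. This does not change $\cD$. We now have
$a=0$, $r=1$ and, for $z\in\mathbb D$,
\begin{equation}\label{normalized}
 \|Y(z)\|\le1,\qquad|\ip{Y(z)x}y|\ge1,\qquad5C_0\|Px\|\,\|Py\|<1 .
\end{equation}
Assume, for a contradiction, that $\ker T^*=\{0\}$.

\smallskip\noindent\textbf{Step 2: cancelling $K$.}
Let $0<\eta<1$. Write $K=A_0B$ with $A_0,B\in S_2(H)$ and
$\|B\|_2\le\eta$. Choose $A_1$ of finite rank, with range in $\cD$, such
that $\|A_0-A_1\|_2\le\eta$. Since $T\cD$ is dense in $H$, there are
polynomials $p$ with $p(0)=2$ and $\|p(T)e\|$ as small as we like. Because
$p(T)q(T)e=q(T)p(T)e$, we can choose $p$ so that also $\|p(T)x\|\le\eta$
and $\|p(T)A_1\|_2\le\eta$. Let $\cM\subset H$ be the finite-dimensional
space spanned by $T^kx$ and $T^kA_1H$ for $0\le k\le\deg p$.

Fix $z\in\Omega_p$. Division of polynomials gives a polynomial $Q$ in $T$,
of degree at most $\deg p$, with $(z-T)Q=I-p(T)/p(z)$. The linear map
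$(g,t)\mapsto g-Q(tx-A_1Bg)$ sends $\cM\oplus\C$ into $\cM$, so it
annihilates some $(g,t)\ne(0,0)$. For this pair,
\begin{equation}\label{solve}
\begin{aligned}
 (z-N)g&=(z-T)g+A_0Bg\\
 &=\Bigl(I-\frac{p(T)}{p(z)}\Bigr)(tx-A_1Bg)+A_0Bg=tx+Av,
\end{aligned}
\end{equation}
where $A\colon H\oplus H\oplus\C\to H$ and $v$ are given by
\[
 A=\bigl(A_0-A_1,\ p(T)A_1,\ p(T)x\bigr),\qquad
 v=\Bigl(Bg,\ \frac{Bg}{p(z)},\ -\frac t{p(z)}\Bigr).
\]
The operator $A$ does not depend on $z$. Also $\|A\|_2\le2\eta$ and
$\|v\|\le2\|Bg\|+|t|$.

\smallskip\noindent\textbf{Step 3: applying Lemma~\ref{key}.}
Extend $B$ by zero on $\widetilde H\ominus H$. By \eqref{solve},
\begin{equation}\label{split}
 g=Pg+Y(z)(tx+Av).
\end{equation}
Take the inner product of \eqref{split} with $y$, which is orthogonal to
$g$. Separately, apply $B$ to \eqref{split}. Using \eqref{normalized}, we get
\[
 |t|\le|\ip{Pg}{Py}|+2\eta\|y\|\,\|v\|,\qquad
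 \|Bg\|\le\|BPg\|+\eta\bigl(|t|\,\|x\|+2\eta\|v\|\bigr).
\]
Thus $m=|t|+\|v\|$ satisfies
\[
 m\le2|t|+2\|Bg\|\le2|\ip{Pg}{Py}|+2\|BPg\|+c\eta m,
\]
where $c=4+2\|x\|+4\|y\|$. Define
\[
 A'(t,v)=tPx+PAv,\qquad B'h=5\bigl(\ip h{Py},\,Bh\bigr).
\]
If $c\eta\le\frac13$, then $m\le3(|\ip{Pg}{Py}|+\|BPg\|)\le\|B'Pg\|$.
Applying $P$ to \eqref{solve}, we conclude that
\[
 (z-N)Pg=A'(t,v),\qquad\|(t,v)\|\le m\le\|B'Pg\| .
\]
Moreover $Pg\ne0$, since otherwise $m=0$, and then $t=0$ and $g=0$ by
\eqref{split}. As $z\in\Omega_p$ was arbitrary, Lemma~\ref{key} applies
with the subspace $P\cM$. Together with \eqref{max} it gives
\[
 1\le C_0\|A'\|_2\|B'\|_2\le5C_0(\|Px\|+2\eta)(\|Py\|+\eta).
\]
Letting $\eta\to0$ contradicts \eqref{normalized}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{lemma}\label{orth}
If $T\in\mathcal B(H)$ and $2r<|\lambda-\lambda'|$, then
$X_T(\lambda,r)\perp X_{T^*}(\overline{\lambda'},r)$.
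\end{lemma}

\begin{proof}
Let $x$ belong to the first space and $y$ to the second. Since
$\lambda'-\lambda=(T-\lambda)+(\lambda'-T)$, the binomial theorem gives
\[
 (\lambda'-\lambda)^n\ip xy=\sum_{k=0}^n\binom nk
 \ip{(T-\lambda)^kx}{(\overline{\lambda'}-T^*)^{n-k}y}=O((2r)^n).
\]
Hence $\ip xy=0$.
\end{proof}

\begin{lemma}\label{infinite}
Let $T=N+K$, with $N$ normal and $K\in S_1(H)$. If
$\lambda\in\sigma_{\mathrm e}(N)$ and $r>0$, then $X_T(\lambda,r)$ is
infinite-dimensional.
\end{lemma}

\begin{proof}
We may take $\lambda=0$ and $r=1$. Suppose that $\cM=X_T(0,1)$ is
finite-dimensional. It is invariant under $T$, and $T|_{\cM}$ is power
bounded. Let $P$ be the orthogonal projection onto $\cM$, let $Q=I-P$, and
put $T'=QTQ+2P$. Then $T'-N\in S_1(H)$. There is an orthonormal sequence
$(e_n)$ with $Ne_n\to0$, and then $T'e_n\to0$. By Proposition~\ref{local}
there is $x\ne0$ with $\|(T')^nx\|=O(2^{-n})$.

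Since $P(T')^nx=2^nPx$, we have $Px=0$. Since $QT=QTQ$, the vectors
$u_n=QT^nx$ equal $(T')^nx$, so $\sum_n\|u_n\|<\infty$. The recursion
$PT^{n+1}x=T(PT^nx)+PTu_n$ now shows that
\[
 T^nx=u_n+\sum_{k<n}(T|_{\cM})^{n-1-k}PTu_k
\]
is bounded in $n$. Thus $x\in\cM$, which contradicts $Px=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $T=N+K$. Choose distinct $\lambda,\lambda'\in\sigma_{\mathrm e}(N)$ and
put $r=|\lambda-\lambda'|/3$. The closure $\mathcal L$ of $X_T(\lambda,r)$
is invariant under the commutant of $T$. By Lemma~\ref{orth},
$\mathcal L^\perp$ contains $X_{T^*}(\overline{\lambda'},r)$.
Lemma~\ref{infinite}, applied to $T$ and to $T^*=N^*+K^*$, shows that
$\mathcal L$ and $\mathcal L^\perp$ are infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T=S+K$, and suppose first that $S$ is not normal. If $T$ has no cyclic
vector, the orbit of any nonzero vector spans a nontrivial closed invariant
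subspace. Otherwise $T^*$ has an eigenvector by Proposition~\ref{bpe}, and
its orthogonal complement is invariant under $T$.

Now let $S$ be normal. If $\sigma_{\mathrm e}(S)$ has at least two points,
Theorem~\ref{half} applies. If $\sigma_{\mathrm e}(S)=\{\lambda\}$, then
$S-\lambda$ is compact by the spectral theorem. Hence $T-\lambda$ is
compact, and $T$ is intransitive by the Aronszajn--Smith theorem~\cite{AS}.
\end{proof}

\end{document}
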